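\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\title{The Approximability of Quickest Multi-Commodity Flows\\
with Load-Dependent Transit Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flows over time with load-dependent transit times model traffic that slows down as a road
fills up. For one source and one sink, K\"ohler and Skutella showed in 2002 that a quickest
flow in this model can be approximated within a factor of $2+\varepsilon$, and that there is
no approximation scheme unless $\mathrm{P}=\mathrm{NP}$. We determine, up to lower-order
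factors, the approximability of the general problem with many terminals and commodities. For
$k$ commodities in a network with $n$ nodes we give an $O(\min\{k,\log n\})$-approximation
algorithm. In particular, transshipments with any number of sources and sinks admit a
constant factor. On the other hand, it is NP-hard to achieve a factor of $ck/\log k$ for some
constant $c>0$, and a factor of $(\log n)^{1-\varepsilon}$ is impossible unless NP has
quasi-polynomial time algorithms. The same bounds hold if traffic on the arcs follows the
kinematic wave model.
\end{abstract}

\section{Introduction}

When a city is evacuated, or a fleet of automated vehicles is dispatched, a central planner
decides which route each vehicle takes and when it may enter each road. The planner has to
respect a basic fact about traffic: the more vehicles use a road, the slower all of them
move. For steady traffic, minimizing the total travel time under this effect is a convex
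problem. For traffic that changes over time convexity is lost; see, e.g.,
Carey~\cite{Carey}. We ask how well the time needed to serve all demands can still be
minimized by an efficient algorithm.

\subparagraph{Flows over time.}
Ford and Fulkerson~\cite{FF} introduced flows over time for networks with fixed transit
times. They showed that a maximum flow over time from one source to one sink is obtained by
repeating a suitable static flow. Hoppe and Tardos~\cite{HT} gave a polynomial time algorithm
for the quickest transshipment problem, in which one commodity has several sources and sinks.
With several commodities the problem is NP-hard~\cite{HHS}, but Fleischer and
Skutella~\cite{FS} found a fully polynomial time approximation scheme (FPTAS) when flow may
be stored at nodes.

\subparagraph{Flow-dependent transit times.}
K\"ohler, Langkau, and Skutella~\cite{KLS} let the transit time of a particle be determined
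by the inflow rate at the moment it enters the arc. Particles can overtake each other in this
model, and the quickest multi-commodity flow problem again has an FPTAS~\cite{HLS}. More
recently, Sipione, Como, and Nilsson~\cite{SCN} obtained a convex formulation for a
controlled multi-commodity cell model.

The work closest to ours is that of K\"ohler and Skutella~\cite{KS}. In their
\emph{load-dependent} model all flow on an arc moves at a common speed, which depends on the
amount of flow currently on the arc. For one source and one sink they derive a
$(2+\varepsilon)$-approximation from a static convex cost flow, and they rule out an
approximation scheme unless $\mathrm{P}=\mathrm{NP}$. For several terminals we know of no
earlier guarantee beyond the one obtained by serving source-sink pairs one after another, and
of no stronger lower bound. In particular, it has remained open whether a constant factor can
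be achieved for transshipments or for multi-commodity flows.

\subparagraph{Our contribution.}
The answer is positive for transshipments and negative for multi-commodity flows. For $k$
commodities, each with any number of sources and sinks, we give an
$O(\min\{k,\log n\})$-approximation algorithm (Theorem~\ref{thm:upper}). Both terms are
nearly optimal. A factor of order $k/\log k$ is NP-hard, and a factor of
$(\log n)^{1-\varepsilon}$ would give quasi-polynomial time algorithms for NP
(Theorem~\ref{thm:lower}). The lower bounds hold in acyclic networks with affine transit time
functions. Throughout, flow may wait at nodes. The proofs rest on three properties of a
single arc, which the kinematic wave model has as well. Hence the results also apply to that
model.

Several ingredients come from earlier work. Averaging a flow over time by Jensen's inequality
is due to~\cite{KS}, and length-bounded static flows were used as a relaxation in~\cite{FS}.
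Rounding durations to powers of two and aligning them is familiar from job shop
scheduling~\cite{SSW}, and describing an arc by bounds on cumulative flows is the viewpoint
of network calculus~\cite{LBT}. Our reduction uses commodities on widely separated time
scales, like the jobs of different frequencies of Feige and Scheideler~\cite{FeS} and of
Mastrolilli and Svensson~\cite{MS}. It represents the edges of a graph by crossings of paths,
as in~\cite{GKRSY}. Unlike a job, a commodity can split, change its route, and interleave
with other commodities on every time scale. The main part of the hardness proof shows that
this freedom gains only a factor of $O(\log k)$.

\subparagraph{Outline.}
Section~\ref{sec:settings} explains informally what changes when there are several terminals.
Section~\ref{sec:dynamics} defines the model. The algorithms are given in
Section~\ref{sec:algorithms} and the lower bounds in Section~\ref{sec:hardness}. The longer
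proofs are in the appendix.

\section{Settings with Several Terminals}\label{sec:settings}

With one source and one sink, it is nearly optimal to operate each arc at a single speed.
This fails for several commodities. Consider a path of $N$ arcs of capacity $1$, each with
transit time $1/N+x$ at flow rate $x$. Every arc has a local commodity of demand $1$, and one
further commodity of demand $1/N$ travels along the whole path. Serving first the local
commodities and then the through commodity takes at most $6$ time units. Now suppose that all
speeds are fixed according to one static flow that serves the demands within time $T$. Every
arc then has rate at least $1/T$, so the through commodity needs time at least $N/T$, and
$T\geq\sqrt N$. Thus a good solution must sometimes keep heavy traffic off an arc, so that
light traffic can pass quickly. Such conflicts can occur on many time scales at once, which is
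where the logarithm comes from.

If all terminals belong to one commodity, there is another way out. A light stream that has
to cross a crowded arc can be replaced, at the head of the arc, by flow that has crossed
earlier. Since the arc is initially empty, this reserve must first be built up by small and
fast batches. We will see that doing so costs only a constant factor.

\section{Flow Dynamics}\label{sec:dynamics}

We are given a directed graph $G=(V,E)$ with $n=|V|$. Each arc $e$ has a capacity $\nu_e>0$
and a nondecreasing convex function $\tau_e\colon[0,\nu_e]\to(0,\infty)$. Here $\tau_e(x)$ is
the transit time at the steady flow rate $x$. For computational purposes all data are
rational and the functions $\tau_e$ are piecewise linear. We write
\[
  c_e(d)\coloneqq\max\bigl(\{0\}\cup\{x\in[0,\nu_e]:\tau_e(x)\leq d\}\bigr)
\]
for the largest rate that is compatible with transit time $d$. It is nondecreasing in $d$.

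\subparagraph*{Flows over time}
There are $k$ commodities. Each has supplies at its sources and demands, of the same positive
total, at its sinks, which are distinct from its sources. A commodity is a continuum of
particles. A \emph{flow over time} assigns to each particle, measurably, a walk from a source
to a sink of its commodity, such that supplies and demands are met. It also assigns a time
interval to each \emph{traversal} of an arc on this walk. A traversal starts no earlier than
the previous one ends, so particles may wait at nodes. The rate at which traversals of $e$
start is the \emph{inflow rate} of $e$, and it must not exceed $\nu_e$. We denote the
cumulative inflow and outflow of $e$ by $F_e^+$ and $F_e^-$. The flow has \emph{time horizon}
$T$ if all traversals lie in $[0,T]$.

\subparagraph*{Load-dependent transit times}
The \emph{load} of $e$ is $\ell_e(\theta)\coloneqq F_e^+(\theta)-F_e^-(\theta)$. A steady
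flow of rate $x$ has load $x\tau_e(x)$. Following~\cite{KS}, we define $\hat\tau_e$ by
$\hat\tau_e(x\tau_e(x))\coloneqq\tau_e(x)$ and require that every traversal $[a,b]$ of $e$
satisfies
\begin{equation}\label{eq:dynamics}
  \int_a^b\frac{\diff\theta}{\hat\tau_e(\ell_e(\theta))}=1 .
\end{equation}
For loads above $\nu_e\tau_e(\nu_e)$ we set $\hat\tau_e\coloneqq\tau_e(\nu_e)$. All transit
times then lie between $\tau_e(0)$ and $\tau_e(\nu_e)$, so such loads never occur.

\begin{definition}[Quickest flow problem]
Let $T^*$ be the infimum of the time horizons of all flows over time; we assume that it is
finite. A \emph{$\gamma$-approximation algorithm} computes, in polynomial time, a flow over
time with time horizon at most $\gamma T^*$.
\end{definition}

Besides the lower bound $\tau_e(0)$ on transit times, we use only the following consequences
of~\eqref{eq:dynamics}.

\begin{lemma}\label{lem:arc}
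Every arc $e$ has the following properties.
\begin{enumerate}
\item[(P1)] A traversal that starts earlier than another one does not end later.
\item[(P2)] If a set of traversals lies in a time window of length $\Delta$, and each of them
  takes time at most $d$, then its mass is at most $\Delta\cdot c_e(d)$.
\item[(P3)] Suppose that $e$ is empty at time $\theta_0$ and that the inflow rate is at most
  $x\leq\nu_e$ during $[\theta_0,\theta_1]$. Then every traversal that starts in
  $[\theta_0,\theta_1-\tau_e(x)]$ takes time at most $\tau_e(x)$.
\end{enumerate}
\end{lemma}

Property (P2) is the averaging argument of~\cite{KS}, applied to a part of the flow.
[Proof in~\ref{ap:arc}.] The kinematic wave model has the same properties.
[See Lemma~\ref{lem:waves} in~\ref{ap:waves}.]

By (P3), an empty arc can carry any \emph{batch} of mass at most $d\cdot c_e(d)$ within a
\emph{slot} of length $2d$. We feed the batch in at a constant rate during the first half of
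the slot, and the arc is empty again at its end. Both of our algorithms use arcs only in this
way.

\section{Approximation Algorithms}\label{sec:algorithms}

\subparagraph*{A static relaxation}
Fix $T>0$, let $J\coloneqq\lceil\log_2n\rceil$, and let $d_j\coloneqq T/2^j$ for
$j=0,\dots,J$. In a \emph{typed walk}, every step is an arc together with a type
$j\in\{0,\dots,J\}$. A step of type $j$ has length $d_j$.

\begin{definition}[Relaxation]
A solution of $\LP(T)$ routes, for every commodity, the supplies to the demands along typed
walks of length at most $3T$, such that
\begin{equation}\label{eq:lp}
  \sum_{i=j}^{J}y_{e,i}\leq T\cdot c_e(d_j)
  \qquad\text{for all }e\in E\text{ and }j=0,\dots,J .
\end{equation}
Here $y_{e,i}$ is the total amount routed through $e$ with type $i$, counted with
multiplicity.
\end{definition}

All lengths are multiples of $d_J$. Hence $\LP(T)$ is a static multi-commodity flow problem
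with linear side constraints on the node set $V\times\{0,\dots,3\cdot2^J\}$, where the second
coordinate records the length used so far. In polynomial time we can decide whether it is
feasible and, if so, find a solution with polynomially many walks.

\begin{lemma}\label{lem:lp}
One can find in polynomial time a value $T\leq2T^*$ and a solution of $\LP(T)$.
\end{lemma}

A flow with time horizon $T$ yields a solution of $\LP(T)$ by rounding up its transit times,
and $T$ is found by doubling. [Proof in~\ref{ap:lp}.]

\subparagraph*{Arbitrarily many commodities}
The relaxation lets an arc run at several speeds at once. The first algorithm separates the
speeds in time, in the same way on all arcs.

\begin{lemma}\label{lem:log}
A solution of $\LP(T)$ can be turned, in polynomial time, into a flow over time with time
horizon $8(J+1)T$.
\end{lemma}

\begin{proof}
Give the particles of each typed walk \emph{virtual} starting times that are spread uniformly
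over $[0,T)$, and let a step of type $j$ take virtual time $d_j$. Then every step starts at a
virtual time in $[0,4T)$.

For $j=0,\dots,J$ and $a=1,\dots,4\cdot2^j$ create a slot $(j,a)$ of real length $2d_j$ with
\emph{stamp} $ad_j$. Execute all slots one after another, in nondecreasing order of their
stamps. In slot $(j,a)$, every arc $e$ carries the steps of type $j$ on $e$ whose virtual
starting time lies in $[(a-1)d_j,ad_j)$. By~\eqref{eq:lp} their mass is at most
$y_{e,j}d_j/T\leq d_jc_e(d_j)$, so they form a valid batch.

A step of type $j$ with virtual starting time $\theta$ has its stamp in
$(\theta,\theta+d_j]$. The next step of the same particle has virtual starting time
$\theta+d_j$, and hence a strictly larger stamp. So every particle is at the tail of an arc
when its slot begins. The slots of each type have total length $8T$.
\end{proof}

\subparagraph*{One commodity with several sources and sinks}
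Particles of one commodity are interchangeable. It therefore suffices that each arc takes
flow no earlier, and delivers it no later, than in a virtual schedule. The next lemma gives a
condition under which an arc can do so.

\begin{lemma}\label{lem:service}
Let $e$ be an arc and $\eta>0$. Let $A,B\colon\R\to[0,Y]$ be continuous, nondecreasing, and
piecewise linear, equal to $0$ on $(-\infty,0]$ and equal to $Y$ on $[\Theta,\infty)$. Suppose
that, for all $\theta\in\R$ and $\Delta>0$,
\begin{equation}\label{eq:service}
  B(\theta+400\eta)\leq A(\theta)
  \qquad\text{and}\qquad
  B(\theta+\Delta)-A(\theta)\leq\frac{\Delta}{25}\,c_e\Bigl(\frac{\Delta}{400}\Bigr).
\end{equation}
Then there is a sequence of batches on $e$ with $F_e^+\leq A$ and $F_e^-\geq B$. It can be
computed in time polynomial in the input size and $\Theta/\eta$.
\end{lemma}

We view $A$ as a release curve and $B$ as a deadline curve. Each slot uses about one eighth
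of the time left until the next deadline. While flow is waiting, the arc gets further ahead
of the deadlines, which allows longer slots and higher rates. In this way every particle is
delivered within the first half of its time window. [Proof in~\ref{ap:service}.]

\begin{lemma}\label{lem:constant}
Given a solution of $\LP(T)$, any one commodity can be routed through the otherwise empty
network within time $1225\,T$. Such a flow can be computed in polynomial time.
\end{lemma}

\begin{proof}
Spread the virtual starting times of the particles on each typed walk of the commodity
uniformly over $[0,25T)$, and let a step of type $j$ take virtual time $400d_j$. This virtual
schedule ends by $\Theta\coloneqq25T+1200T$. Let $A_e$ and $B_e$ be its cumulative inflow and
outflow on arc $e$.

The first condition in~\eqref{eq:service} holds with $\eta\coloneqq d_J$. Moreover,
$B_e(\theta+\Delta)-A_e(\theta)$ is at most the mass of the steps on $e$ that lie within
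$[\theta,\theta+\Delta]$. These have types $j$ with $d_j\leq\Delta/400$. By~\eqref{eq:lp},
steps of these types start at a total rate of at most $c_e(\Delta/400)/25$. This gives the
second condition. As $\Theta/\eta=O(n)$, we can apply Lemma~\ref{lem:service} to every arc.

The amount stored at a node $v$ at time $\theta$ is then its supply plus
\[
  \sum_{e\in\delta^-(v)}F_e^-(\theta)-\sum_{e\in\delta^+(v)}F_e^+(\theta)
  \;\geq\;
  \sum_{e\in\delta^-(v)}B_e(\theta)-\sum_{e\in\delta^+(v)}A_e(\theta),
\]
with equality at time $\Theta$. So it is never negative, and in the end exactly the demands
are met. Each node may pass on its stored particles in order of arrival, which yields the
desired flow.
\end{proof}

Routing the commodities one after another takes time $1225\,kT$. Taking the better of this
flow and the flow from Lemma~\ref{lem:log}, with $T$ as in Lemma~\ref{lem:lp}, proves our
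first main result. We have not tried to optimize the constants.

\begin{theorem}\label{thm:upper}
The quickest flow problem with load-dependent transit times and $k$ commodities, each with
any number of sources and sinks, has an $O(\min\{k,\log n\})$-approximation algorithm.
\end{theorem}

\section{Hardness of Approximation}\label{sec:hardness}

We reduce from the independent set problem. Let $\Gamma$ be an undirected graph with $h$
vertices and independence number $\alpha(\Gamma)$. Let $k\geq2$ be an integer and let
$q\in[1,h]$ be rational. We set
\[
  g\coloneqq2hk,\qquad Q\coloneqq12hk^2,\qquad R\coloneqq Q^3,\qquad M\coloneqq R^k,
\]
and for each \emph{level} $j=1,\dots,k$ we define a delay and a rate by
\[
  \delta_j\coloneqq\frac1{gR^j}\qquad\text{and}\qquad\nu_j\coloneqq\frac1{(MR)^j}.
\]
Thus low levels are heavy and slow, and high levels are light and fast.

\subparagraph*{Stages}
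A \emph{stage} contains one directed path, called \emph{track} $(v,j)$, for each vertex $v$
of $\Gamma$ and each level $j$. Whenever $u$ and $v$ are adjacent and $j<i$, the tracks
$(v,j)$ and $(u,i)$ share one arc, the \emph{crossing} $(v,j;u,i)$. It has capacity $\nu_j$
and transit time function
\[
  \tau(x)=\delta_k+\delta_j\cdot x/\nu_j .
\]
Different crossings are node-disjoint. Fix a linear order of all crossings. Each track has its
own first and last node, and it visits its crossings in this order. Its first node, its
crossings, and its last node are joined by \emph{private arcs}, so private arcs and crossings
alternate. A private arc of a track of level $j$ has capacity $\nu_j$ and constant transit
time $\delta_j$. A track has at most $g$ arcs.

\subparagraph*{The network}
We take $M$ stages in a row. For each level $j$, we divide them into $M/R^j$ \emph{blocks} of
$R^j$ consecutive stages. Within such a block, the last node of track $(v,j)$ in one stage is
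identified with its first node in the next stage. The first nodes of all level-$j$ tracks at
the beginning of a block are merged, over all blocks, into one source $s_j$. Likewise, the
last nodes at the end of a block are merged into one sink $t_j$. Commodity $j$ has to send
\[
  D_j\coloneqq q\,\nu_j\,M/R^j
\]
units from $s_j$ to $t_j$. The network is acyclic, and it can be constructed in time
$(hk)^{O(k)}$.

\begin{lemma}\label{lem:yes}
If $\alpha(\Gamma)\geq q$, then $T^*\leq3$.
\end{lemma}

\begin{proof}
Let $I$ be an independent set with $|I|\geq q$. For every level $j$, every block of this
level, and every $v\in I$, send commodity $j$ along the tracks $(v,j)$, starting at rate
$q\nu_j/|I|\leq\nu_j$ during $[0,1]$. Since $I$ is independent, no crossing is used by both of
its tracks. Every arc $e$ on a level-$j$ track satisfies $\tau_e(\nu_j)\leq2\delta_j$, because
$\nu_j/\nu_i\leq\delta_j/\delta_i$ for $i\leq j$. We hold each particle at the head of each
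arc until exactly $2\delta_j$ time units have passed since it entered the arc. By (P3) and
induction along the tracks this is possible, and all inflow rates stay at most $\nu_j$. The
journey takes time at most $2\delta_j\cdot gR^j=2$.
\end{proof}

\subparagraph*{From flows to independent sets}
Now consider any flow with an integral time horizon $T\leq k$. For each level $j$, partition
$[0,T)$ into half-open intervals of length $p_j\coloneqq Q^2\delta_j$, called
\emph{$j$-cells}. Note that $1/p_j$ is an integer, that a $j$-cell consists of $R$ cells of
level $j+1$, and that $p_{j+1}=\delta_j/Q$.

A particle of commodity $j$ passes a stage \emph{cleanly} if it follows a single track of
level $j$ through the stage and does so within a single $j$-cell. Given a stage and a time
$\theta$, let $\rho_{v,j}(\theta)$ be the mass that passes track $(v,j)$ cleanly within the
$j$-cell of $\theta$, divided by $\nu_jp_j$. This \emph{utilization} is constant on
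$j$-cells. It lies in $[0,1]$, since the first arc of the track has capacity $\nu_j$.

\begin{lemma}\label{lem:stage}
There is a stage with
$\int_0^T\sum_{v}\sum_{j}\rho_{v,j}(\theta)\diff\theta\geq kq/2$.
\end{lemma}

The reason is that a commodity can rarely leave its own level. Private arcs of higher levels
are too narrow, and those of lower levels are too slow. [Proof in~\ref{ap:stage}.]

We fix such a stage. A well-used track makes its crossings slow for lighter tracks. It does
not exclude them altogether, because the heavy flow can pause in front of each crossing and
leave gaps. The next lemma limits what the light flow gains from such gaps. Let
$m_{u,j}(\theta)$ be the maximum of $\rho_{v,j}(\theta)$ over all neighbors $v$ of $u$, or $0$
if there are none. We call track $(u,i)$ \emph{exceptional} at time $\theta$ if
\[
  \rho_{u,i}(\theta)>0\qquad\text{and}\qquad\sum_{j<i}m_{u,j}(\theta)\geq\ln k .
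\]

\begin{lemma}\label{lem:exceptional}
Every track is exceptional during a set of times of measure at most $2T/k$.
\end{lemma}

Within each $j$-cell, level $j$ makes roughly a fraction $m_{u,j}$ of the time useless for
track $(u,i)$. Different levels act on different time scales, so the remaining fractions
multiply. [Proof in~\ref{ap:exceptional}.]

\begin{lemma}\label{lem:no}
If $\alpha(\Gamma)\leq h/k$, then
$\displaystyle T^*\geq\frac qh\cdot\frac{k}{2(\ln k+4)}-1$.
\end{lemma}

\begin{proof}
Consider a flow with integral time horizon $T\leq k$ and the stage fixed above. For a time
$\theta$, let $I(\theta)$ be the set of vertices $u$ for which there is a level $i$ such that
$\rho_{u,i}(\theta)>0$, track $(u,i)$ is not exceptional at time $\theta$, and
$\sum_{j<i}\rho_{u,j}(\theta)\geq\ln k$.

The set $I(\theta)$ is independent. Otherwise it contains adjacent vertices $u$ and $v$, with
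corresponding levels $i\geq i'$. Then
$\sum_{j<i}m_{u,j}(\theta)\geq\sum_{j<i'}\rho_{v,j}(\theta)\geq\ln k$, so $(u,i)$ is
exceptional, a contradiction.

We now bound $\sum_{u,i}\rho_{u,i}(\theta)$. The vertices in $I(\theta)$ contribute at most
$k\alpha(\Gamma)\leq h$. For any other vertex $u$, the levels $i$ with
$\sum_{j<i}\rho_{u,j}(\theta)<\ln k$ contribute at most $\ln k+1$ in total. Every further
positive term belongs to an exceptional track and is at most $1$. Integrating and using
Lemmas~\ref{lem:stage} and~\ref{lem:exceptional}, we obtain
\[
  \frac{kq}2\leq Th+Th(\ln k+1)+hk\cdot\frac{2T}k=Th(\ln k+4).
\]
The resulting lower bound on $T$ is less than $k$, so it also holds for integers $T>k$.
Rounding up an arbitrary time horizon increases it by less than $1$.
\end{proof}

It remains to choose the graph $\Gamma$. We use the following consequence of the $2$-to-$2$
games theorem. It holds with any constant below $1-1/\sqrt2$ in place of $1/4$.

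\begin{theorem}[Khot, Minzer, and Safra~\cite{KMS1}, together with~\cite{DKKMS,KMS2}]
\label{thm:kms}
For every constant $\delta\in(0,1/4)$ it is NP-hard to distinguish $h$-vertex graphs with
$\alpha(\Gamma)\geq h/4$ from those with $\alpha(\Gamma)\leq\delta h$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Consider the quickest flow problem with load-dependent transit times in acyclic networks with
affine transit time functions, where each commodity has one source and one sink.
\begin{enumerate}
\item[(i)] There is a constant $c>0$ such that, for every sufficiently large fixed number $k$
  of commodities, it is NP-hard to approximate $T^*$ within a factor of $ck/\log k$. In
  particular, there is no constant-factor approximation algorithm unless
  $\mathrm{P}=\mathrm{NP}$.
\item[(ii)] For every $\varepsilon\in(0,1)$, there is no
  $(\log n)^{1-\varepsilon}$-approximation algorithm unless every problem in NP can be solved
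  in deterministic quasi-polynomial time.
\end{enumerate}
\end{theorem}

Part (i) combines Lemmas~\ref{lem:yes} and~\ref{lem:no} with Theorem~\ref{thm:kms}. For
part (ii) we first take a power of the graph and use polylogarithmically many commodities.
[Proof in~\ref{ap:lower}.]

\section{Conclusion and Outlook}

With fixed or inflow-dependent transit times, quickest multi-commodity flows can be
approximated arbitrarily well. When all flow on an arc shares one load-dependent speed, the
best achievable factor is $k^{1-o(1)}$ in terms of the number of commodities and
$(\log n)^{1-o(1)}$ in terms of the number of nodes, under the assumptions of
Theorem~\ref{thm:lower}. The number of sources and sinks per commodity does not affect these
bounds. We leave open whether the lower bounds can be raised to $\Omega(k)$ and
$\Omega(\log n)$, and what the best constant for one commodity is. Our algorithms also rely
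on waiting at intermediate nodes. It would be interesting to know what can be achieved when
this is forbidden.

\appendix

\section{Additional Lemmas}

\subsection{Kinematic waves}\label{ap:waves}

In the kinematic wave (Lighthill--Whitham--Richards) model, an arc is a road of unit length
on which the flow rate $x$ corresponds to the density $x\tau_e(x)$. Since flow can be stored
at the head, the exit is never obstructed. In the variational form of the
model~\cite{Newell,Daganzo}, particles leave in the order in which they enter, and
\begin{equation}\label{eq:waves}
  F_e^-(\theta)=\min_{\Delta\geq0}\bigl(F_e^+(\theta-\Delta)+H(\Delta)\bigr),
  \quad\text{where}\quad
  H(\Delta)\coloneqq\max_{0\leq x\leq\nu_e}x\bigl(\Delta-\tau_e(x)\bigr).
\end{equation}

\begin{lemma}\label{lem:waves}
If \eqref{eq:dynamics} is replaced by~\eqref{eq:waves}, then all transit times are at least
$\tau_e(0)$, and (P1)--(P3) hold. Consequently, Theorems~\ref{thm:upper}
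and~\ref{thm:lower} also hold in this model.
\end{lemma}

\begin{proof}
We omit the index $e$. The bound on the transit times follows from $H(\tau(0))=0$, and (P1)
holds by definition. The function $H$ is nonnegative and convex with $H(0)=0$. Hence
$H(\Delta)/\Delta$ is nondecreasing and $H$ is superadditive. By~\eqref{eq:waves}, the
traversals that lie in a window of length $\Delta$ have mass at most $H(\Delta)$.

Property (P2) is clear if $c(d)=\nu$. Otherwise take any $x\in(c(d),\nu)$ and a subgradient
$L$ of the convex function $y\mapsto y\tau(y)$ at $x$. Then $L\geq\tau(x)>d$ and
$H(L)=x(L-\tau(x))\leq x(L-d)$. As long as the window is longer than $L$, remove its first
$L-d$ time units, together with the given traversals that start there. These lie in a window
of length $L$, so their mass is at most $x(L-d)$. In the end a window of length $L'\leq L$
remains, which contains mass at most $H(L')\leq L'H(L)/L\leq xL'$. The total mass is thus at
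most $x\Delta$. Now let $x$ tend to $c(d)$.

For (P3), let $\theta\in[\theta_0+\tau(x),\theta_1]$. We have to show that
$F^+(\theta-\Delta)+H(\Delta)\geq F^+(\theta-\tau(x))$ for all $\Delta\geq0$. For
$\Delta\leq\tau(x)$ this is clear. For $\tau(x)\leq\Delta\leq\theta-\theta_0$ it follows from
\[
  F^+(\theta-\tau(x))-F^+(\theta-\Delta)\leq x(\Delta-\tau(x))\leq H(\Delta).
\]
For larger $\Delta$, superadditivity and~\eqref{eq:waves} give
$F^+(\theta-\Delta)+H(\Delta)\geq F^-(\theta_0)+H(\theta-\theta_0)$. Since
$F^-(\theta_0)=F^+(\theta_0)$, we are back in the case $\Delta=\theta-\theta_0$.
\end{proof}

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:arc}}\label{ap:arc}

\begin{proof}
We omit the index $e$. Property (P1) holds because the integrand in~\eqref{eq:dynamics} is
positive and is the same for all traversals.

For (P2), note that $x\mapsto x\tau(x)$ is convex and strictly increasing. Its inverse
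$\xi(\ell)=\ell/\hat\tau(\ell)$ is therefore concave and increasing. Let $m>0$ be the mass of
the given traversals, and let $\lambda(\theta)\leq\ell(\theta)$ be the mass of those that are
in progress at time $\theta$. The average $\bar\lambda$ of $\lambda$ over the window is at
most $md/\Delta$. Integrating~\eqref{eq:dynamics} over the given traversals, and using the
monotonicity of $\hat\tau$ and Jensen's inequality, we get
\[
  m=\int\frac{\lambda(\theta)}{\hat\tau(\ell(\theta))}\diff\theta
  \leq\int\xi(\lambda(\theta))\diff\theta\leq\Delta\,\xi(\bar\lambda).
\]
Thus $x\coloneqq m/\Delta$ satisfies $x\leq\nu$ and $x\tau(x)\leq\bar\lambda\leq xd$. This
means $x\leq c(d)$.

For (P3), write the supremum of the load on $[\theta_0,\theta_1]$ as $y\tau(y)$. During this
interval the speed is at least $1/\tau(y)$. So all flow that is on the arc at a time
$\theta\in[\theta_0,\theta_1]$ has entered at time $\max\{\theta_0,\theta-\tau(y)\}$ or later.
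Hence $y\tau(y)\leq x\tau(y)$, that is, $y\leq x$. The speed is therefore at least $1/\tau(x)$
throughout $[\theta_0,\theta_1]$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lp}}\label{ap:lp}

\begin{proof}
Suppose that there is a flow with time horizon $T$. Erase cycles from the walk of each
particle until a path remains. To each remaining traversal, of duration $t\leq T$, assign the
largest type $j\leq J$ with $t\leq d_j$. Then $d_j\leq\max\{2t,d_J\}$, so the typed path has
length at most $2T+nd_J\leq3T$. All traversals of $e$ with type at least $j$ lie in $[0,T]$
and take time at most $d_j$. Hence (P2) gives~\eqref{eq:lp}. This shows that $\LP(T)$ is
feasible for every $T>T^*$.

Start with $T=\min_e\tau_e(0)\leq T^*$ and double $T$ until $\LP(T)$ is feasible. The final
value is at most $2T^*$. Once $T\geq2^J\max_e\tau_e(\nu_e)$ and $T\min_e\nu_e$ is at least the
total supply, any routing along paths, with type $J$ on every step, is feasible. So the number
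of doublings is polynomial.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:service}}\label{ap:service}

\begin{proof}
We write $c$ for $c_e$. For $\phi\in(0,Y]$ define the release time, the deadline, and their
midpoint by
\[
  r(\phi)\coloneqq\min\{\theta:A(\theta)\geq\phi\},\quad
  D(\phi)\coloneqq\min\{\theta:B(\theta)\geq\phi\},\quad
  \mu(\phi)\coloneqq\frac{r(\phi)+D(\phi)}2 .
\]
These functions are nonnegative and nondecreasing. By~\eqref{eq:service} we have
$D(\phi)-r(\phi)\geq400\eta$.

Slot $s$ starts at time $\theta_s$, when the amount $S_s$ has been delivered. We begin with
$\theta_0=0$ and $S_{-1}=S_0=0$. As long as $S_s<Y$, we set
\begin{align*}
  \sigma_s&\coloneqq\inf_{\phi>S_s}D(\phi)-\theta_s, &
  \lambda_s&\coloneqq\eta\,\bigl\lfloor\sigma_s/(16\eta)\bigr\rfloor,\\
  \theta_{s+1}&\coloneqq\theta_s+2\lambda_s, &
  S_{s+1}&\coloneqq\min\{A(\theta_s),\;S_s+\lambda_sc(\lambda_s)\},
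\end{align*}
and send a batch of mass $S_{s+1}-S_s$ in the slot $[\theta_s,\theta_{s+1}]$. We prove by
induction on $s$ that
\begin{equation}\label{eq:invariant}
  \theta_s\leq\mu(\phi)\qquad\text{for all }\phi>S_{s-1}.
\end{equation}
This is clear for $s=0$. Whenever it holds for $s$, we have $\sigma_s\geq200\eta$ and thus
$\lambda_s\geq\eta$. As $A$ is nondecreasing, we also have $S_{s+1}\geq S_s$. So slot $s$ is
well defined.

Assume that \eqref{eq:invariant} holds up to $s$, but that $\theta_{s+1}>\mu(\phi)$ for some
$\phi>S_s$. Write $r=r(\phi)$, $D=D(\phi)$, and $w=D-r$. For every $a\leq s$ we have
$2\lambda_a\leq\sigma_a/8\leq(D-\theta_a)/8$, and therefore
\begin{equation}\label{eq:shrink}
  D-\theta_{a+1}\geq\tfrac78\,(D-\theta_a).
\end{equation}
As $D-\theta_{s+1}<w/2$, this gives $\theta_s>r+3w/7$. Let $b$ be the first index with
$\theta_b\geq r+w/7$. Then $1\leq b\leq s$, and \eqref{eq:shrink} for $a=b-1$ gives
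$\theta_b<r+w/4$. Hence $\theta_s-\theta_b>5w/28$.

Let $b\leq a<s$ and $\phi'\in(S_a,\phi]$. From $\mu(\phi')\geq\theta_a$ we obtain
\begin{equation}\label{eq:window}
  D(\phi')-\theta_a\geq\theta_a-r(\phi')\geq w/7
  \qquad\text{and}\qquad
  r(\phi')\geq2\theta_a-D(\phi')\geq r-w .
\end{equation}
The first inequality shows that $\sigma_a\geq w/7$. Since $\eta\leq w/400$, it follows that
$\lambda_a\geq w/112-w/400\geq w/200$. Moreover, $A(\theta_a)\geq\phi>S_{a+1}$, so
$S_{a+1}-S_a=\lambda_ac(\lambda_a)$. Summing over $a=b,\dots,s-1$ yields
\[
  S_s-S_b\geq\frac{\theta_s-\theta_b}2\,c\Bigl(\frac w{200}\Bigr)
  \geq\frac{5w}{56}\,c\Bigl(\frac w{200}\Bigr).
\]
The second inequality in~\eqref{eq:window}, for $a=b$, and the continuity of $A$ give
$A(r-w)\leq S_b$. Since $B(D)\geq\phi>S_s$, condition~\eqref{eq:service} with $\Delta=2w$
implies
\[
  S_s-S_b<B(D)-A(r-w)\leq\frac{2w}{25}\,c\Bigl(\frac w{200}\Bigr).
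\]
This is a contradiction, as $2/25<5/56$. So \eqref{eq:invariant} holds for all $s$.

All $\theta_s$ are distinct multiples of $\eta$, and by~\eqref{eq:invariant} they are at most
$\Theta$. Hence the procedure delivers the amount $Y$ in at most $\Theta/\eta$ slots, and all
numbers in it have polynomial size. During slot $s$ we have $F_e^+\leq S_{s+1}\leq
A(\theta_s)$, so $F_e^+\leq A$. For $\phi\in(S_s,S_{s+1}]$, the cumulative outflow reaches
$\phi$ by time $\theta_{s+1}\leq\mu(\phi)\leq D(\phi)$. So $F_e^-\geq B$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:stage}}\label{ap:stage}

\begin{proof}
Fix a level $j$. A path from $s_j$ to $t_j$ starts at the beginning of a level-$j$ block, runs
through consecutive stages, and stops at the end of a level-$j$ block. So every particle of
commodity $j$ passes all $R^j$ stages of the block in which it starts. A \emph{passage} lasts
from entering the first arc of a stage until leaving the last one. We consider only the
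passages in the starting block. Their total mass is $D_jR^j=qM\nu_j$. We discard three kinds
of passages, using $T\leq k$ and $q\geq1$.

First, discard all passages of particles that use a private arc of a level above $j$. There
are at most $Mhkg$ such arcs, each of capacity at most $\nu_j/(MR)$. So these particles have
mass at most $hk^2g\nu_j/R\leq\nu_j/6$. Each has at most $M$ passages, so we discard mass at
most $qM\nu_j/6$.

Second, discard all passages that take longer than $Q\delta_j$. A particle has at most
$T/(Q\delta_j)\leq kgR^j/Q=R^j/6$ of them. Again we discard mass at most $qM\nu_j/6$.

A private arc of a level below $j$ has transit time at least $R\delta_j>Q\delta_j$. Hence all
private arcs in a remaining passage have level $j$. Since the two tracks of a crossing have
different levels, such a passage follows a single track of level $j$.

Third, discard the remaining passages that do not lie in a single $j$-cell. They start during
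the last $Q\delta_j=p_j/Q$ time units of a cell. By the capacity of the first arc, their mass
is at most $\nu_jT/Q$ per track and stage. In total this is at most
$Mhk\nu_j/Q\leq qM\nu_j/6$.

All other passages are clean, and their mass is at least $qM\nu_j/2$. Thus the average of
$\int_0^T\sum_v\rho_{v,j}(\theta)\diff\theta$ over the $M$ stages is at least $q/2$. Summing
over $j$ and choosing a stage that attains at least the average proves the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:exceptional}}\label{ap:exceptional}

\begin{proof}
Fix a track $(u,i)$. Consider a level $j<i$, a neighbor $v$ of $u$, and the crossing
$e=(v,j;u,i)$. Let $p\coloneqq p_{j+1}=\delta_j/Q$. We call a $(j+1)$-cell \emph{open} for $e$
if some traversal of $e$ lies within it, and \emph{blocked} otherwise.

Suppose that the successor of a $(j+1)$-cell $C'$ is open. By (P1), all traversals of $e$ that
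start in $C'$ are finished by the end of this successor. So they lie in a window of length
$2p$. By (P2) their mass is at most
\[
  2p\cdot c_e(2p)\leq2p\cdot\frac{2p\,\nu_j}{\delta_j}=\frac4Q\,\nu_jp .
\]
In any other $(j+1)$-cell, the mass that enters $e$ is at most $\nu_jp$.

Now let $C$ be a $j$-cell, and let $\beta$ be the fraction of its $R$ subcells that are
blocked for $e$. All but at most $\beta R+1$ of the subcells have an open successor. Every
particle that passes track $(v,j)$ cleanly within $C$ enters $e$ during $C$. Therefore, on
$C$,
\begin{equation}\label{eq:blocked}
  \rho_{v,j}\leq\beta+\frac1R+\frac4Q\leq\beta+\frac5Q .
\end{equation}

Let $\chi_j(\theta)=1$ if the $(j+1)$-cell of $\theta$ is open for the crossings $(v,j;u,i)$
of all neighbors $v$ of $u$, and let $\chi_j(\theta)=0$ otherwise. We
apply~\eqref{eq:blocked} to a neighbor that attains $m_{u,j}$ on $C$. It shows that the
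average of $\chi_j$ over $C$ is at most $1-m_{u,j}+5/Q\leq\exp(5/Q-m_{u,j})$. This bound is
trivial if $u$ has no neighbor. So the function
\[
  Z_j\coloneqq\chi_j\cdot\exp(m_{u,j})
\]
is constant on $(j+1)$-cells, and its average over every $j$-cell is at most $\exp(5/Q)$.
Since $Z_1\cdots Z_{j-1}$ is constant on $j$-cells, induction on $j$ gives
\begin{equation}\label{eq:product}
  \int_0^TZ_1(\theta)\cdots Z_{i-1}(\theta)\diff\theta\leq T\exp(5k/Q)\leq2T .
\end{equation}

Suppose that $(u,i)$ is exceptional at time $\theta$. Since $\rho_{u,i}(\theta)>0$, some
particle traverses all crossings of track $(u,i)$ within the $i$-cell of $\theta$. For every
$j<i$, this cell is contained in the $(j+1)$-cell of $\theta$. Hence $\chi_j(\theta)=1$ for
all $j<i$, and the integrand in~\eqref{eq:product} equals
$\exp\bigl(\sum_{j<i}m_{u,j}(\theta)\bigr)\geq k$. The lemma follows from Markov's inequality.
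\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{ap:lower}

\begin{proof}
For (i), fix $k>4$. Take a graph from Theorem~\ref{thm:kms} with $\delta=1/k$ and $h\geq4$,
and let $q=h/4$. The network is constructed in polynomial time. By Lemmas~\ref{lem:yes}
and~\ref{lem:no}, we have $T^*\leq3$ in the first case and $T^*\geq k/(8(\ln k+4))-1$ in the
second.

For (ii), choose an integer $a\geq2$ with $1-1/a>(1-\varepsilon)(1+1/a)$. Take an $h$-vertex
graph $\Gamma$ from Theorem~\ref{thm:kms} with $\delta=4^{-a}$, where $h$ is large. Let
\[
  t\coloneqq\lceil\log_2\log_2h\rceil\qquad\text{and}\qquad k\coloneqq4^{at},
\]
so that $(\log_2h)^{2a}\leq k\leq(2\log_2h)^{2a}$. The $t$-fold lexicographic power $\Gamma'$
of $\Gamma$ has $h'=h^t$ vertices and independence number $\alpha(\Gamma)^t$. Hence either
$\alpha(\Gamma')\geq4^{-t}h'=k^{-1/a}h'$, or $\alpha(\Gamma')\leq h'/k$.

We apply the construction to $\Gamma'$, $k$, and $q=k^{-1/a}h'$. Then $T^*\leq3$ in the first
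case and $T^*=\Omega(k^{1-1/a}/\log k)$ in the second. The construction time, and in
particular the number $n$ of nodes, is at most
\[
  (h'k)^{O(k)}=2^{O(k\log^2h)}=2^{O(k^{1+1/a})},
\]
which is quasi-polynomial in $h$. By the choice of $a$, the ratio between the two bounds on
$T^*$ exceeds $(\log n)^{1-\varepsilon}$ for large $h$. A
$(\log n)^{1-\varepsilon}$-approximation algorithm would therefore solve an NP-hard problem in
quasi-polynomial time.
\end{proof}

\end{document}
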